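\documentclass[a4paper,11pt]{article}

\usepackage{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\oo}{$\infty$\nobreakdash}
\newcommand{\ocat}{\text{$\infty$-}\mathbf{Cat}}
\newcommand{\ogrp}{\text{$\infty$-}\mathbf{Grp}}
\newcommand{\oncat}{\text{$(\infty,n)$-}\mathbf{Cat}}
\newcommand{\OO}[1]{\mathbf{O}^{#1}}
\newcommand{\comp}[1]{\ast_{#1}}
\DeclareMathOperator{\Cr}{A}

\begin{document}

\title{The folk model structure on strict $\infty$-groupoids\\ without cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a new proof of the theorem of Ara and M\'etayer according to which the
folk model structure passes from strict \oo-categories to strict
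$(\infty,n)$-categories and yields, for strict \oo-groupoids, the model
structure of Brown and Golasi\'nski. No cylinder or path object is constructed.
For \oo-groupoids, their role is played by a single conjugation formula.
\end{abstract}

\section*{Introduction}

In~\cite{LMW}, Lafont, M\'etayer and Worytkiewicz endow strict \oo-categories
with the ``folk'' model structure. In~\cite{AM}, Ara and M\'etayer show that it
transfers to strict \oo-groupoids, and more generally to strict
$(\infty,n)$-categories. They also identify the structure obtained on
\oo-groupoids with the one that Brown and Golasi\'nski~\cite{BG} had built on the
equivalent category of crossed complexes.

Their proof reopens the construction of the folk model structure. It uses the
\oo-category $\Gamma(C)$ of reversible cylinders in $C$, whose cells,
boundaries, units and compositions are all defined by induction. It computes
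inverses in $\Gamma(C)$, and then shows that the free \oo-groupoid monad
preserves the deformation retracts defined by $\Gamma$. The last step may be
replaced by Quillen's path object argument, and the inverses may be studied
through the Gray tensor product~\cite[Section~6]{AL}; see~\cite{Book} for a
textbook account of the subject. Every proof that we know of rests on
$\Gamma$ and on its homotopical properties.

The aim of this note is to dispense with $\Gamma$. We take the folk model
structure on \oo-categories as given. Its construction involves cylinders, but
we only use the statement that it exists, with all objects fibrant, and the
first properties of reversible cells.

The main observation is the following. Let $B$ be obtained from an \oo-groupoid
$A$ by freely adjoining a $(k+1)$-cell whose source is given and whose target is
new. The obvious retraction onto $A$ moves no cell of dimension less than $k$.
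It moves each $k$-cell $b$ along an invertible cell $\theta_b$, and on all higher
cells it is \emph{equal} to the conjugation
\[
  v \longmapsto \theta_{t_kv}^{-1} \comp{k} v \comp{k} \theta_{s_kv}.
\]
It follows at once that $A \to B$ is a weak equivalence. Together with a
description of the fibrations, this proves the transfer theorem for
\oo-groupoids. For $(\infty,n)$-categories, the same argument works when
$k \ge n$. The lower dimensions are handled by regarding the $m$-cells, for each
$m > n$, as the top cells of an $(n+1)$-category, to which the folk model
structure applies directly. Finally, once the fibrations are explicit, the
comparison with crossed complexes needs no homotopy groups.

Several ingredients have antecedents. The description of the fibrations
(Proposition~\ref{prop:fib}) is due to Fujii, Hoshino and Maehara~\cite{FHM}, who
obtain it from a coherent walking equivalence. We include a short direct proof,
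in which the passage from one-sided to two-sided inverses is in the spirit
of~\cite{Rice} and~\cite[Section~3]{FHM}. The family $\theta$ is a higher
analogue of the icons of Lack~\cite{Lack}. For weak \oo-groupoids, the extension
$A \to B$ is the subject of Henry's pushout conjecture~\cite{Henry}; the recent
preprint~\cite{OAI} treats it with partial cylinders which, like $\theta$, fix
the cells below a given dimension. The formulas~\eqref{eq:higher} below are
familiar from the theory of crossed complexes~\cite{BH}, and the translation used
in Section~\ref{sec:compar} is the one of~\cite[Section~4]{AM}.

Section~\ref{sec:defs} fixes the notation, and Section~\ref{sec:bg} states the
results on crossed complexes that enter the comparison. The transfer theorem
(Theorem~\ref{thm:transfer}) is proved in Section~\ref{sec:folk}, and the
comparison theorem (Theorem~\ref{thm:compar}) in Section~\ref{sec:compar}.

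\section{Strict $(\infty,n)$-categories}\label{sec:defs}

\subsection{Conventions}

All \oo-categories and \oo-functors are strict; they form the locally
presentable category $\ocat$. We write $s_ju$ and $t_ju$ for the $j$-source and
the $j$-target of a cell $u$, and $v \comp{j} u$ for the composite, defined when
$s_jv = t_ju$. In a composite, a cell of lower dimension stands for its iterated
identity. Two $k$-cells are \emph{parallel} if $k=0$ or if they have the same
source and the same target. The $k$-globe $\OO{k}$ is the free \oo-category on a
$k$-cell, and $\sigma_k \colon \OO{k} \to \OO{k+1}$ picks out the source of the
generating cell.

\begin{definition}
Let $n \ge 0$. An \emph{$(\infty,n)$-category} is an \oo-category in which, for
all $m > j \ge n$, every $m$-cell $u$ has an inverse $w_j(u)$ for $\comp{j}$. An
\emph{\oo-groupoid} is an $(\infty,0)$-category.
\end{definition}

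We write $u^{-1}$ for $w_{m-1}(u)$. Inverses being unique, the full subcategory
$\oncat$ of $\ocat$ is closed under limits and filtered colimits. It is
therefore locally presentable, and the inclusion $U \colon \oncat \to \ocat$ has
a left adjoint $F$~\cite[Theorem~2.48]{AR}.

In an $(\infty,n)$-category, the operations above level $n$ are determined by
those of level $n$. Indeed, for $m$-cells $u$, $v$ and $m > j > n$, we have
\begin{equation}\label{eq:higher}
  v \comp{j} u = v \comp{n} w_n(s_jv) \comp{n} u,
  \qquad
  w_j(u) = s_ju \comp{n} w_n(u) \comp{n} t_ju.
\end{equation}
For the first formula, put $z = s_jv = t_ju$ and apply the exchange law to
\[
  (v \comp{j} z) \comp{n} (w_n(z) \comp{j} w_n(z)) \comp{n} (z \comp{j} u).
\]
The first formula then shows that the right-hand side of the second one is a
$\comp{j}$-inverse of $u$.

\subsection{Truncations}\label{subsec:trunc}

We view a $k$-category as an \oo-category whose cells of dimension greater than
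$k$ are identities. Let $C$ be an \oo-category and let $m \ge k$. We denote by
$C[k,m]$ the $k$-category which has the same cells as $C$ in dimensions less than
$k$, and whose $k$-cells are the $m$-cells of $C$, with their boundaries
$s_j,t_j$ and compositions $\comp{j}$ for $j<k$. Thus $C[k,k]$ is the usual
truncation $C_{\le k} \subset C$. The source, target and identity maps of $C$
define \oo-functors
\[
  s,t \colon C[k,m+1] \to C[k,m],
  \qquad
  1 \colon C[k,m] \to C[k,m+1],
\]
which are natural in $C$ and are the identity in dimensions less than $k$. If $C$
is an $(\infty,n)$-category, so is $C[k,m]$.

For a $k$-category $D$, let $D^+$ be the $(k+1)$-category obtained by adding
exactly one $(k+1)$-cell $x \to y$ for each pair $(x,y)$ of parallel $k$-cells.
Restriction is a bijection
\begin{equation}\label{eq:cosk}
  \mathrm{Hom}(C, D^+) \cong \mathrm{Hom}(C_{\le k}, D).
\end{equation}
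If $k \ge n$ and $D$ is an $(\infty,n)$-category, then so is $D^+$: the inverses
of $(x,y)$ are $(y,x)$ for $\comp{k}$ and $(w_jx,w_jy)$ for $\comp{j}$, where
$n \le j<k$.

\section{The Brown-Golasi\'nski model structure}\label{sec:bg}

A crossed complex $C$ consists of a groupoid $C_{\le 1}$, of groups $C_m(x)$ for
$m \ge 2$ and $x$ an object, acted on by $C_{\le 1}$, and of boundary maps
$d \colon C_m(x) \to C_{m-1}(x)$, where $C_1(x)$ is the automorphism group of
$x$. We will not need the axioms, for which see~\cite{BH}.

An \oo-groupoid $G$ has an associated crossed complex $\Cr(G)$. Its groupoid is
$G_{\le 1}$. For $m \ge 2$, the group $\Cr(G)_m(x)$ consists of the $m$-cells
whose source is the iterated identity $1_x$, and $d$ is the target map.

\begin{theorem}[Brown-Higgins {\cite[Theorem~4.1]{BH}}]
The functor $\Cr$ is an equivalence from the category $\ogrp$ of \oo-groupoids
to the category of crossed complexes.
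\end{theorem}

\begin{theorem}[Brown-Golasi\'nski {\cite[Proposition~2.2 and
Theorem~2.12]{BG}}]\label{thm:bg}
Crossed complexes carry a model structure in which a morphism $p \colon C \to D$
is
\begin{itemize}
\item a fibration if and only if every arrow of $D_{\le 1}$ with source $px$
lifts to an arrow with source $x$, and $C_m(x) \to D_m(px)$ is onto, for every
object $x$ of $C$ and every $m \ge 2$;
\item a trivial fibration if and only if $p_{\le 1}$ is full and surjective on
objects and, for every object $x$ of $C$, every $m \ge 2$ and every
$z \in C_{m-1}(x)$, with $dz = 1$ if $m \ge 3$, each $v \in D_m(px)$ such that
$dv = pz$ is the image of some $u \in C_m(x)$ such that $du = z$.
\end{itemize}
\end{theorem}

The \emph{Brown-Golasi\'nski model structure} on $\ogrp$ is the one that
corresponds to it under~$\Cr$.

\section{The folk model structure on $\oncat$}\label{sec:folk}

\subsection{The folk model structure on $\ocat$}

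Reversible cells are defined by coinduction. They form the largest set $R$ of
cells of positive dimension such that, for each $(k+1)$-cell $u \colon x \to y$
in $R$, there are a cell $\bar u \colon y \to x$, called a \emph{reverse} of $u$,
and cells $\bar u \comp{k} u \to 1_x$ and $u \comp{k} \bar u \to 1_y$ in $R$. We
write $x \sim y$, and call $x$ and $y$ \emph{equivalent}, if there is a
reversible cell $x \to y$.

Reversible cells are preserved by \oo-functors, include the identities and are
closed under all compositions, and $\sim$ is an equivalence relation compatible
with all compositions~\cite[Lemma~4.3 and Proposition~4.4]{LMW}. Hence invertible
cells, reverses, and cells equivalent to a reversible cell are reversible. In a
$k$-category, equivalent $k$-cells are equal.

An \oo-functor $f \colon X \to Y$ is a \emph{weak equivalence} if
\begin{itemize}
\item for every object $y$ of $Y$, there is an object $x$ of $X$ with
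$fx \sim y$;
\item for all parallel cells $x,x'$ of $X$ and every $v \colon fx \to fx'$, there
is a cell $u \colon x \to x'$ with $fu \sim v$.
\end{itemize}
It is a \emph{trivial fibration} if the same holds with $=$ in place of $\sim$,
that is, if it has the right lifting property with respect to the set $I$ of
inclusions $\partial\OO{k} \to \OO{k}$. Weak equivalences are closed under
transfinite composition, since a cell of a filtered colimit, together with the
equations prescribing its boundary, comes from some stage.

\begin{theorem}[{\cite[Theorem~4.39 and Proposition~5.1]{LMW}}]\label{thm:folk}
These are the weak equivalences and the trivial fibrations of a cofibrantly
generated model structure on $\ocat$, in which every object is fibrant.
\end{theorem}

We fix a set $J$ of generating trivial cofibrations, for instance the one
of~\cite{LMW}. As all objects are fibrant, the model structure is right proper:
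the pullback of a weak equivalence along a fibration is a weak
equivalence~\cite[Corollary~13.1.3]{Hir}.

\subsection{Fibrations}

\begin{definition}
An \oo-functor $p \colon X \to Y$ is an \emph{equifibration} if, for every cell
$x$ of $X$, every reversible cell of $Y$ with source $px$ is the image of a
reversible cell with source $x$.
\end{definition}

\begin{lemma}\label{lem:fibequi}
Every fibration is an equifibration.
\end{lemma}

\begin{proof}
Start from $\OO{k+1}$, with generating cell $e \colon a \to b$. Freely adjoin
cells $\bar e \colon b \to a$, $\bar e \comp{k} e \to 1_a$ and
$e \comp{k} \bar e \to 1_b$, then do for each of the last two cells what was done
for $e$, and so on. In the resulting \oo-category $E$, the cell $e$ is
reversible. Up to dimension $k$, the cells of $E$ are those of $\OO{k+1}$. The
$(k+1)$-cells from $a$ to $b$ are the alternating composites
$e \comp{k} \bar e \comp{k} \cdots \comp{k} e$, and they are all equivalent to
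$e$. Let $E' \subset E$ be obtained by deleting $a$ and the cells having $a$ as
$k$-source or $k$-target. Since $a \sim b$, this inclusion is a weak equivalence.

Let $p \colon X \to Y$ be a fibration and $c \colon px \to y$ a reversible
$(k+1)$-cell. Choosing witnesses of reversibility gives an \oo-functor $E \to Y$
sending $e$ to $c$. By right properness, $X \times_Y E' \to X \times_Y E$ is a
weak equivalence, so that the $k$-cell $(x,a)$ is equivalent to a cell of the form
$(x',b)$. A reversible cell $(x,a) \to (x',b)$ projects to a reversible cell
$u \colon x \to x'$ such that $pu \sim c$.

Now apply what has just been proved to a reversible cell $pu \to c$. We get a
reversible cell $u \to u'$ with $pu' = c$, and $u'$ is the required lift.
\end{proof}

\begin{lemma}\label{lem:pullback}
Equifibrations are stable under pullback.
\end{lemma}

\begin{proof}
Let $p \colon X \to Y$ be an equifibration and $f \colon L \to Y$ an \oo-functor.
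Let $R$ be the set of cells $(u,c)$ of $X \times_Y L$ such that $u$ and $c$ are
both reversible. It suffices to show that the cells of $R$ are reversible. Write
$\alpha \approx \beta$ if $R$ contains a cell $\alpha \to \beta$. This relation
is reflexive, transitive and compatible with compositions.

We claim that, for each $(k+1)$-cell $r = (u,c)$ in $R$, there is a cell $r'$ in
$R$, in the opposite direction, with $1 \approx r' \comp{k} r$. Put $h = pu = fc$
and choose reverses $\bar u$, $\bar c$ and reversible cells
$\eta \colon 1 \to \bar u \comp{k} u$ and
$\varepsilon \colon 1 \to \bar c \comp{k} c$. The $k$-cells of $Y$, its
$(k+1)$-cells and the $\sim$-classes of its reversible $(k+2)$-cells form a
$2$-category in which all $2$-cells are invertible and $h$ is an equivalence.
Precomposition with an equivalence being full, there is a reversible cell
$\zeta \colon p\bar u \to f\bar c$ such that
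\[
  (\zeta \comp{k} h) \comp{k+1} p\eta \sim f\varepsilon.
\]
Lift $\zeta$ to a reversible cell $\xi \colon \bar u \to u'$. The reversible cell
$\eta' = (\xi \comp{k} u) \comp{k+1} \eta$ satisfies $p\eta' \sim f\varepsilon$.
Lifting this equivalence, we find $\eta'' \sim \eta'$ with
$p\eta'' = f\varepsilon$. Then $r' = (u',\bar c)$ and
$(\eta'',\varepsilon) \colon 1 \to r' \comp{k} r$ belong to $R$, as claimed.

The claim shows in particular that $\approx$ is symmetric. Applied to $r'$, it
gives $r''$ with $1 \approx r'' \comp{k} r'$. Hence
$r \approx r'' \comp{k} r' \comp{k} r \approx r''$, and so
$r \comp{k} r' \approx 1$ as well as $r' \comp{k} r \approx 1$. By coinduction,
the cells of $R$ are reversible.
\end{proof}

\begin{proposition}[Fujii-Hoshino-Maehara]\label{prop:fib}
The fibrations of $\ocat$ are the equifibrations.
\end{proposition}

\begin{proof}
An equifibration $q$ which is a weak equivalence is a trivial fibration: given an
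approximate lift $u$ of a cell $v$, lift a reversible cell $qu \to v$ and take
the target.

Let $p \colon X \to Y$ be an equifibration, and consider a lifting problem from a
trivial cofibration $K \to L$ to $p$. Factor $K \to X \times_Y L$ as a weak
equivalence $K \to Z$ followed by a fibration. The composite $Z \to L$ is a weak
equivalence by two-out-of-three, and an equifibration by
Lemmas~\ref{lem:fibequi} and~\ref{lem:pullback}. It is thus a trivial fibration,
and has a section under $K$. The composite $L \to Z \to X$ solves the lifting
problem. The converse is Lemma~\ref{lem:fibequi}.
\end{proof}

\subsection{Expansions}

We fix $n \ge 0$ and exhibit two families of maps of $\oncat$ whose pushouts are
weak equivalences. The first one suffices for \oo-groupoids.

\begin{lemma}\label{lem:conj}
For $k \ge n$, every pushout $i \colon A \to B$ of $F(\sigma_k)$ in $\oncat$ is a
weak equivalence.
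\end{lemma}

\begin{proof}
The $(\infty,n)$-category $B$ is obtained from $A$ by freely adjoining a $k$-cell
$y$, parallel to a given $k$-cell $x$, and a $(k+1)$-cell $e \colon x \to y$. Let
$r \colon B \to A$ be the retraction sending $e$ to $1_x$. We identify $A$ with
its image in $B$, and regard $r$ as an endomorphism of $B$.

By~\eqref{eq:cosk}, among the $(\infty,n)$-categories that are $k$-categories,
$B_{\le k}$ is obtained from $A_{\le k}$ by freely adjoining $y$. There is
therefore a unique \oo-functor
\[
  \theta \colon B_{\le k} \to B[k,k+1]
\]
which restricts to the functor $1$ on $A_{\le k}$ and sends $y$ to $e$. We have
$s\theta = r$ and $t\theta = \mathrm{id}$ on $B_{\le k}$, since this holds on
$A_{\le k}$ and on $y$. In other words, $r$ fixes the cells of dimension less
than $k$, and each $k$-cell $b$ comes with a $(k+1)$-cell
$\theta_b \colon rb \to b$, invertible because $k \ge n$. Moreover,
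$\theta_b = 1_b$ for $b$ in $A$, and
$\theta_{b \comp{j} b'} = \theta_b \comp{j} \theta_{b'}$ for $j<k$.

Define $\varphi \colon B \to B$ to be $r$ in dimensions at most $k$, and by
\[
  \varphi(v) = \theta_{t_kv}^{-1} \comp{k} v \comp{k} \theta_{s_kv}
\]
in higher dimensions. This map preserves sources, targets and identities. It
preserves $\comp{k}$ by cancellation, and $\comp{j}$ for $j > k$ by the exchange
law. It preserves $\comp{j}$ for $j<k$ by the exchange law again, because both
$\theta_b$ and $\theta_b^{-1}$ are compatible with $\comp{j}$. So $\varphi$ is an
\oo-functor. It fixes $A$ and sends $e$ to $e^{-1} \comp{k} e = 1_x$. Hence
$\varphi = r$.

Let $v$ be an object of $B$, or a cell of $B$ whose source and target lie in $A$.
If $\dim v < k$, then $rv = v$. If $\dim v = k$, then $\theta_v$ shows that
$rv \sim v$. If $\dim v > k$, then $\theta_{s_kv}$ and $\theta_{t_kv}$ are
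identities, so that $rv = \varphi(v) = v$. In all cases, $v$ is equivalent to a
cell of $A$.
\end{proof}

The functor $\oncat \to \ocat$ sending $C$ to $C_{\le n+1}$ preserves limits and
filtered colimits. It thus has a left adjoint~\cite[Theorem~1.66]{AR}, which we
denote by $F'$.

\begin{lemma}\label{lem:low}
If $g \colon K \to L$ is a trivial cofibration of $\ocat$, then every pushout
$i \colon A \to B$ of $F'(g)$ in $\oncat$ is a weak equivalence.
\end{lemma}

\begin{proof}
The pushout is given by a map $K \to A_{\le n+1}$, and maps from $B$ to an
$(\infty,n)$-category $C$ are pairs of maps $A \to C$ and $L \to C_{\le n+1}$
that agree on $K$. Since $A_{\le n+1}$ is fibrant, $i$ has a retraction, and we
identify $A$ with its image.

For $m > n$, abbreviate $C[n+1,m]$ to $C^m$; taking identities gives a map
$C_{\le n+1} \to C^m$. Form the pushout $X_m = A^m \amalg_K L$ \emph{in $\ocat$}.
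Then $A^m \to X_m$ is a trivial cofibration, and there is a canonical map
\[
  \pi_m \colon X_m \to B^m.
\]
This map is bijective in dimensions at most $n$. Indeed, by~\eqref{eq:cosk}, for
any $n$-category $D$, maps $(X_m)_{\le n} \to D$ and maps $B_{\le n} \to D$ both
amount to pairs of maps $A_{\le n} \to D$ and $L_{\le n} \to D$ that agree on
$K_{\le n}$.

We claim that $\pi_m$ is also surjective on $(n+1)$-cells. Let $S \subset B$
consist of all the cells of dimension at most $n$ and, in each dimension $m>n$,
of the images under $\pi_m$ of the $(n+1)$-cells of $X_m$.
\begin{itemize}
\item $S$ is closed under sources, targets and identities. Indeed, the functors
$s$, $t$ and $1$ between the $A^m$ extend, by the identity of $L$, to functors
between the $X_m$, which commute with the $\pi_m$.
\item $S$ is closed under $\comp{j}$ for $j \le n$, because $\pi_m$ is injective
in dimensions at most $n$.
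\item $S$ is closed under $w_n$. To see this, choose a retraction
$\rho \colon X_m \to A^m$; it is a weak equivalence. Given an $(n+1)$-cell
$u \colon a \to b$ of $X_m$, there is thus a cell $u' \colon b \to a$ with
$\rho u' = (\rho u)^{-1}$, and then an $(n+2)$-cell $u' \comp{n} u \to 1_a$. As
$B^m$ is an $(n+1)$-category, $\pi_m u'$ is the inverse of $\pi_m u$.
\item $S$ is closed under $\comp{j}$ and $w_j$ for $j > n$,
by~\eqref{eq:higher}.
\end{itemize}
So $S$ is a sub-$(\infty,n)$-category of $B$ containing $A$ and the image of $L$.
The universal property of $B$ gives $S = B$, which proves the claim.

Let $v$ be an object of $B$, or a cell of $B$ whose source and target lie in $A$,
and put $m = \max(\dim v, n+1)$. Viewed as a cell of $B^m$, it is the image under
$\pi_m$ of a cell of $X_m$ of dimension at most $n+1$ whose boundary lies in
$A^m$. The latter is equivalent to a cell of $A^m$, so $v$ is equivalent in $B^m$
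to a cell of $A^m$. If $\dim v \le n$, this is an equivalence in
$B^{n+1} \subset B$. If $\dim v > n$, it is an equivalence between top cells of
$B^m$, that is, an equality.
\end{proof}

\subsection{Transfer}

We use the standard transfer criterion (\cite[Theorem~3.3]{Crans},
\cite[Theorem~11.3.2]{Hir}). Let $U \colon \mathbf D \to \mathbf C$ be a functor
with left adjoint $F$, where $\mathbf D$ is locally presentable and $\mathbf C$
is a model category cofibrantly generated by $I$ and $J$. Suppose that $U$ sends
transfinite composites of pushouts of maps in $F(J)$ to weak equivalences. Then
$U$ \emph{creates} a model structure on $\mathbf D$: its weak equivalences and
fibrations are the maps that $U$ sends to such, and it is cofibrantly generated
by $F(I)$ and $F(J)$.

\begin{theorem}[Ara-M\'etayer]\label{thm:transfer}
For every $n \ge 0$, the inclusion $U \colon \oncat \to \ocat$ creates a model
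structure on $\oncat$, with $F(I)$ as generating cofibrations and $F(J)$ as
generating trivial cofibrations. In particular, this holds for $\ogrp$.
\end{theorem}

\begin{proof}
Let $J'$ consist of the maps $F(\sigma_k)$ for $k \ge n$ and, if $n>0$, of the
maps in $F'(J)$.

Suppose that a map $p$ of $\oncat$ has the right lifting property with respect to
$J'$. Then $p$ lifts every cell of dimension greater than $n$ with prescribed
source, and the lift is invertible. If $n>0$, then moreover $p_{\le n+1}$ is a
fibration, hence an equifibration. Now, in an $(\infty,n)$-category $C$, a cell
of dimension at most $n+1$ is reversible if and only if it is reversible in
$C_{\le n+1}$: this follows by descending induction, all $(n+1)$-cells being
invertible. So $p$ lifts reversible cells of all dimensions, and $U(p)$ is a
fibration by Proposition~\ref{prop:fib}.

Let $f$ be a transfinite composite of pushouts of maps in $F(J)$. By the small
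object argument, $f = p \circ i$, where $p$ is as above and $i$ is a transfinite
composite of pushouts of maps in $J'$. By Lemmas~\ref{lem:conj}
and~\ref{lem:low}, $U(i)$ is a weak equivalence. Since $U(p)$ is a fibration, $f$
has the left lifting property with respect to $p$, and is therefore a retract of
$i$. Thus $U(f)$ is a weak equivalence, and the criterion applies.
\end{proof}

This is the \emph{folk model structure} on $\oncat$.

\begin{remark}\label{rem:grp}
In an \oo-groupoid, all cells of positive dimension are reversible. By
Proposition~\ref{prop:fib}, the folk fibrations of $\ogrp$ are thus the maps that
lift all cells with prescribed source. Equivalently, the maps $F(\sigma_k)$, for
$k \ge 0$, generate the trivial cofibrations.
\end{remark}

\section{Comparison}\label{sec:compar}

It remains to match the two model structures on $\ogrp$. We do so by comparing
their fibrations and their trivial fibrations.

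\begin{theorem}[Ara-M\'etayer]\label{thm:compar}
On $\ogrp$, the folk model structure is equal to the Brown-Golasi\'nski model
structure.
\end{theorem}

\begin{proof}
Let $p \colon G \to H$ be a map of \oo-groupoids. For parallel $k$-cells $u$ and
$v$ of $G$, consider the following conditions:
\begin{itemize}
\item[] $P(u)$: every $(k+1)$-cell with source $pu$ is the image of a cell with
source $u$;
\item[] $Q(u,v)$: every $(k+1)$-cell $pu \to pv$ is the image of a cell
$u \to v$.
\end{itemize}
By Remark~\ref{rem:grp}, $p$ is a folk fibration if and only if $P(u)$ always
holds. It is a folk trivial fibration if and only if it is surjective on objects
and $Q(u,v)$ always holds. By Theorem~\ref{thm:bg} and the definition of $\Cr$,
the Brown-Golasi\'nski fibrations and trivial fibrations are described by the
same conditions, with $u$ restricted to objects and iterated identities of
objects.

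This restriction makes no difference. Let $u$ be a $k$-cell with $k \ge 1$, and
put $x = s_0u$. The map $a \mapsto w_0(u) \comp{0} a$ is a bijection from the
$(k+1)$-cells with source $u$ to those with source $1_x$, and it takes the cells
with target $v$ onto those with target $w_0(u) \comp{0} v$. The map $p$ commutes
with this bijection and its analogue for $pu$. Hence $P(u)$ is equivalent to
$P(1_x)$, and $Q(u,v)$ is equivalent to $Q(1_x, w_0(u) \comp{0} v)$.

The two model structures thus share their fibrations and their trivial
fibrations. These classes determine the cofibrations and the trivial cofibrations
by lifting, and then the weak equivalences by factorization.
\end{proof}

\end{document}
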